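\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\bpf}[1][Proof]{{\noindent {\sc #1: }}}
\newcommand{\epf}{{{\hfill $\Box$ \smallskip}}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\wb}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Invariant Densities for Random Switching via Absorbing Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Bakhtin and Hurth: if
randomly switched vector fields satisfy a H\"ormander condition at one point
that can be approached from everywhere, then there is at most one invariant
probability measure, and it is absolutely continuous. The proof applies
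Krener's dimension argument directly to measurable sets and needs no density
estimate or minorization.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about invariant measures of randomly switched differential
equations. A point on a manifold moves along one of finitely many vector
fields, and a continuous-time Markov chain decides which one. Since the
switching is the only noise, it is not evident that an invariant measure
should have a density, or that there should be just one. Bakhtin and
Hurth~\cite{BH12} proved that both are true if the Lie algebra generated by
the vector fields has full rank at a single point that can be approached from
every initial position.

The proofs known to us derive this from the regularity of a transition kernel.
In~\cite{BH12}, a theorem from control theory~\cite[Chapter~3]{Jurdjevic}
supplies a sequence of vector fields for which the endpoint, as a function of
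the switching times, is somewhere a submersion. The law of the switching times
is pushed forward under this function, and the ergodic decomposition and
Birkhoff's theorem complete the argument. Bena\"im, Le~Borgne, Malrieu and
Zitt~\cite{BLMZ}, who work on a compact set and allow position-dependent
rates, bound the pushforward from below, locally uniformly in the initial
point. The resulting Doeblin minorization has become the standard approach,
see, e.g., \cite{Benaim-Hurth}, \cite{Hurth-Strickler}. On a compact manifold,
Bena\"im and Tough~\cite[Theorems~2.11 and~4.4]{Benaim-Tough} deduce the
theorem from it in a few lines. Before that last step, however, one has to
construct the submersion, turn it into a uniform lower bound, and turn
approachability into positivity of hitting probabilities.

Our goal is to replace these three steps with one short argument. Call a Borel
set absorbing if the forward trajectories of the individual vector fields,
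started in the set, belong to it at almost all times. In the region where the
rank is full, take a submanifold of the largest possible dimension almost all
of whose points lie in such a set. If one of the vector fields were not
tangent to it, then flowing along that field would, by Fubini's theorem, give
a submanifold of higher dimension with the same property. So all the fields
and their brackets are tangent to it, and it is open. It follows quickly that
two nonempty absorbing sets must intersect, whereas a second invariant
measure, or a singular part of the first, would produce two disjoint ones.

This argument is about as long as the usual construction of the submersion
alone. It uses no Jacobian formula, uniformity in the initial point, embedded
chain, or ergodic theorem. Besides the Markov property and the basic facts
about flows, we rely only on the inverse function theorem, Fubini's theorem,
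and the Jordan and Lebesgue decompositions. The theorem is obtained in its
original generality, without compactness. We do not recover the further
consequences of a minorization, such as the lower semicontinuity of the
density proved in~\cite{Benaim-Tough}.

Several ingredients are borrowed. Raising the dimension of a submanifold by
means of a nontangent vector field is Krener's idea~\cite{Krener}, see
also~\cite[Theorem~8.1]{Agrachev-Sachkov}. The principle that a Markov chain
without two disjoint absorbing sets has at most one invariant distribution is
classical~\cite[Chapter~7]{Breiman}. Our treatment of it, by the Jordan
decomposition and zero sets of potentials, is essentially the one found
in~\cite{Attali}. The invariance of the singular part of an invariant measure
is shown in both~\cite{BH12} and~\cite{BLMZ}. In Carnot groups, measurable
sets that are monotone along vector fields have been studied by means of
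attainable sets in~\cite{Bellettini-LeDonne}. What we add is the observation
that Krener's argument can be run on the measurable set itself
(Lemma~\ref{lem:Krener}), and that nothing more is needed from the bracket
condition.

Section~\ref{sec:definitions} contains the setting, the main theorem, and two
auxiliary theorems, one geometric and one probabilistic. These two are proved
in Sections~\ref{sec:intersection-proof} and~\ref{sec:occupation-proof}, and
the main theorem in Section~\ref{sec:main-proof}.
Section~\ref{sec:examples} gives two illustrations.

\section{Definitions, Notation, and Main Results}\label{sec:definitions}

\subsection{The dynamics}

The setting is that of~\cite{BH12}. Let $M$ be a smooth $n$-dimensional
manifold (as usual, Hausdorff and second countable), let $S=\{1,\ldots,k\}$,
and let $D=\{u_i:i\in S\}$ be a family of smooth, forward complete vector
fields on~$M$. The flow $\Phi_i(t,x)$ of $u_i$ is defined and smooth on an open
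neighborhood of $[0,\infty)\times M$ in $\R\times M$. For each $t\ge0$, the
map $\Phi_i(t,\cdot)$ is a diffeomorphism of $M$ onto an open subset of~$M$.

Let $(A_t)_{t\ge0}$ be a Markov chain on $S$ that jumps from $i$ to each
$j\ne i$ at a constant rate $\lambda_{ij}>0$. Its holding time at $i$ is
exponential with parameter $\lambda_i=\sum_{j\ne i}\lambda_{ij}$. Let $X$ be
the continuous solution of
\[
\dot X_t=u_{A_t}(X_t).
\]
Then $(X,A)$ is a Markov process on $M\times S$, and we write $\Pp^t_z$ for its
law at time $t$ when started at $z=(x,i)$. A finite measure $\mu$ on
$M\times S$ is \emph{invariant} if $\mu\Pp^t=\mu$ for all $t\ge0$, where
$\mu\Pp^t(E)=\int\Pp^t_z(E)\,\mu(dz)$.

\subsection{Auxiliary definitions and notation}

Let $\Ic(D)$ be the Lie algebra of vector fields generated by $D$. Following
\cite{BH12}, we say that \emph{Condition~B} holds at $x$ if
$\{v(x):v\in\Ic(D)\}=T_xM$. The set $U$ of such points is open, because vector
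fields that are linearly independent at a point remain so nearby.

Let $L(x)$ consist of the points obtained from $x$ by applying finitely many
maps $\Phi_i(t,\cdot)$ with $i\in S$ and $t>0$. The set of points approachable
from everywhere is
\[
L=\bigcap_{x\in M}\wb{L(x)}.
\]

Lebesgue measure on a manifold means the volume of any Riemannian metric, and
in dimension zero it is counting measure. Only its null sets matter. They are
the sets that are null in every chart, so diffeomorphisms preserve them. On
$M\times S$ we use the product with counting measure. Submanifolds are smooth,
embedded, nonempty and without boundary, and need not be closed.

We say that a Borel set $G\subset M$ \emph{fills} a submanifold $\Sigma$ if
$\Sigma\setminus G$ is null for the Lebesgue measure of~$\Sigma$. We call $G$
\emph{absorbing} if, for every $x\in G$ and every $i\in S$,
\[
\Phi_i(t,x)\in G\quad\text{for almost every }t>0.
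\]
Finally, the expected time spent in a Borel set $E\subset M\times S$ is the
Borel function
\[
h_E(z)=\int_0^\infty\Pp^t_z(E)\,dt\in[0,\infty],\qquad z\in M\times S.
\]

\subsection{Main results}

Our aim is to prove the following statement, which is Theorem~1
of~\cite{BH12}.

\begin{theorem}[Bakhtin and Hurth]\label{thm:main}
Assume that $L$ contains a point $\xi$ at which Condition~B holds. Then
$(\Pp^t)$ has at most one invariant probability measure, and any such measure
is absolutely continuous with respect to Lebesgue measure on $M\times S$.
\end{theorem}

The hypothesis enters only through the next result, which involves no
probability.

\begin{theorem}\label{thm:intersection}
Under the assumption of Theorem~\ref{thm:main}, any two nonempty absorbing
sets intersect.
\end{theorem}

For the process, this means that it cannot be confined to a set from one
initial condition and to the complement of that set from another.

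\begin{theorem}\label{thm:occupation}
Under the assumption of Theorem~\ref{thm:main}, for every Borel set
$E\subset M\times S$, at least one of the functions $h_E$ and $h_{E^c}$ has no
zeros.
\end{theorem}

\section{Proof of Theorem~\ref{thm:intersection}}
\label{sec:intersection-proof}

\begin{lemma}\label{lem:Krener}
If an absorbing set $G$ meets an open set $O\subset U$, then $G$ fills a
nonempty open subset of $O$.
\end{lemma}

\bpf
A point of $G\cap O$ is a zero-dimensional submanifold filled by $G$. Among
all submanifolds of $O$ filled by $G$, choose one, $\Sigma$, of maximal
dimension~$d$.

Suppose that $u_i(x)\notin T_x\Sigma$ for some $x\in\Sigma$ and $i\in S$. The
map $(t,y)\mapsto\Phi_i(t,y)$, defined near $(0,x)$ in $\R\times\Sigma$, has
the injective differential $(s,v)\mapsto s\,u_i(x)+v$ at $(0,x)$. Hence it
embeds $(-\eps,\eps)\times\Sigma'$ into $O$, for some $\eps>0$ and some open
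neighborhood $\Sigma'$ of $x$ in $\Sigma$. Almost every $y\in\Sigma'$ lies
in~$G$, and for each such $y$ we have $\Phi_i(t,y)\in G$ for almost every
$t\in(0,\eps)$. By Fubini's theorem, $G$ fills the $(d+1)$-dimensional
submanifold $\Phi_i((0,\eps)\times\Sigma')$, contrary to the choice of $d$.

Thus every $u_i$ is tangent to $\Sigma$ at every point of $\Sigma$. The
bracket of two vector fields tangent to a submanifold is again tangent to it,
so all of $\Ic(D)$ is tangent to~$\Sigma$. Since $\Sigma\subset U$, this forces
$d=n$, that is, $\Sigma$ is open.
\epf

\bpf[Proof of Theorem~\ref{thm:intersection}]
Let $G$ and $H$ be nonempty and absorbing. By continuity in $t$, we have
$\Phi_i(t,x)\in\wb G$ for all $x\in G$, $i\in S$ and $t\ge0$. By continuity
in~$x$, each $\Phi_i(t,\cdot)$ then maps $\wb G$ into itself. Taking any
$x\in G$, we get $\xi\in\wb{L(x)}\subset\wb G$. The same applies to $H$.
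Therefore the closed set $K=\wb G\cap\wb H$ is absorbing and contains the
point $\xi\in U$.

By Lemma~\ref{lem:Krener}, $K$ fills a nonempty open set $O_1\subset U$. The
set $O_1\setminus K$ is open and null, hence empty. So both $G$ and $H$ meet
every nonempty open subset of~$O_1$. By the lemma again, $G$ fills a nonempty
open set $O_2\subset O_1$, and then $H$ fills a nonempty open set
$O_3\subset O_2$. Almost every point of $O_3$ belongs to $G\cap H$.
\epf

\section{Proof of Theorem~\ref{thm:occupation}}
\label{sec:occupation-proof}

Fix $(x,i)\in M\times S$. Restarting the process at time $t$ on the event that
it has not yet switched, and restarting it at the first switch, we obtain
respectively
\begin{align*}
h_E(x,i)&\ge e^{-\lambda_it}\,h_E(\Phi_i(t,x),i),\qquad t>0,\\
h_E(x,i)&\ge\sum_{j\ne i}\int_0^\infty\lambda_{ij}e^{-\lambda_it}\,
h_E(\Phi_i(t,x),j)\,dt.
\end{align*}
Hence, if $h_E(x,i)=0$, then for almost every $t>0$ the point $\Phi_i(t,x)$
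lies in the Borel set
\[
G_E=\{y\in M:\ h_E(y,j)=0\text{ for all }j\in S\}.
\]
This shows both that $G_E$ is absorbing and that it is nonempty if $h_E$ has a
zero. Since $h_E+h_{E^c}\equiv\infty$, the sets $G_E$ and $G_{E^c}$ are
disjoint. By Theorem~\ref{thm:intersection}, one of them is empty.
\epf

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

We use two remarks about a finite nonnegative measure $\alpha$ on $M\times S$.
\begin{enumerate}
\item[(a)] If $\alpha\Pp^t\ge\alpha$ or $\alpha\Pp^t\le\alpha$, then
$\alpha\Pp^t=\alpha$, because the total masses agree.
\item[(b)] If $\alpha$ is nonzero and invariant and $\alpha(E)=0$, then $h_E$
has a zero, because $\int h_E\,d\alpha=\int_0^\infty\alpha\Pp^t(E)\,dt=0$.
\end{enumerate}

We begin with uniqueness. Suppose that $\mu\ne\nu$ are invariant probability
measures, and let $\sigma=\mu-\nu=\sigma^+-\sigma^-$ be the Jordan
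decomposition. Both parts are nonzero, since $\sigma\ne0$ has total mass zero.
The measure $\sigma^+\Pp^t$ is nonnegative and dominates $\sigma\Pp^t=\sigma$,
so it dominates $\sigma^+$. By~(a), $\sigma^+$ is invariant, and hence so
is~$\sigma^-$. Choose $E$ with $\sigma^+(E)=\sigma^-(E^c)=0$. By~(b), both
$h_E$ and $h_{E^c}$ have zeros, contradicting Theorem~\ref{thm:occupation}.

We turn to absolute continuity. Let $\mu$ be an invariant probability measure.
Write its Lebesgue decomposition as $\mu_s=\mu|_N$ and $\mu_{ac}=\mu|_{N^c}$,
where $N\subset M\times S$ is a Lebesgue null Borel set. The law of $A$ does
not depend on the initial position~$x$. For a fixed path of $A$, the map
$x\mapsto X_t$ is a finite composition of flow maps, so under it the preimage
of a null set is null. Fubini's theorem gives, for each $t\ge0$,
\begin{equation}\label{eq:null}
\Pp^t_z(N)=0\quad\text{for Lebesgue almost every }z.
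\end{equation}
Thus $\mu_{ac}\Pp^t$ gives no mass to $N$. It is also bounded by
$\mu\Pp^t=\mu$, so it is bounded by $\mu|_{N^c}=\mu_{ac}$. By~(a), $\mu_{ac}$
is invariant, and hence so is $\mu_s$.

By~\eqref{eq:null} and Fubini's theorem, $h_N$ vanishes Lebesgue almost
everywhere. If $\mu_s$ were nonzero, then by~(b) the function $h_{N^c}$ would
also have a zero, contradicting Theorem~\ref{thm:occupation}. Therefore
$\mu=\mu_{ac}$.
\epf

\section{Examples}\label{sec:examples}

Consider first the coordinate vector fields on $\T^n=\R^n/\Z^n$, $n\ge2$, an
example from~\cite{BH12}. Here $L=U=\T^n$, and every transition probability
$\Pp^t_z$ is singular. If $G$ is absorbing and $x\in G$, the step in the proof
of Lemma~\ref{lem:Krener} shows successively that $G$ fills the cubes
$x+(0,1)^d\times\{0\}^{n-d}$ for $d=1,\ldots,n$. So every nonempty absorbing
set has full measure, and the singularity of $\Pp^t_z$ is no obstacle.

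The second example shows why Condition~B has to hold at a point of $L$. Take
$M=\R$, $u_1(x)=-x$ and $u_2(x)=-2x$. Then $L=\{0\}$ and
$U=\R\setminus\{0\}$, so both sets are nonempty but they do not meet. The sets
$\{0\}$ and $(0,\infty)$ are disjoint and absorbing, and the product of
$\delta_0$ with the stationary law of $A$ is a singular invariant measure.

\end{document}
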